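\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\distH}{\mathrm{dist}_H}
\newcommand{\sign}{\mathrm{sign}}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title{Sharp bounds for approximate and exact definable choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lerario, Rizzi and Tiberio proved that a compact semialgebraic set with diagram $(n,c,d)$ has approximate definable choices with diagram $(n,\kappa,\kappa d)$, for a constant $\kappa$ that is exponential in $c$. We obtain the diagram $(n,2c,4d)$, which is optimal up to absolute constants. For bounded sets that are not closed, we show that the degree has to be traded against the size of the formula. We then prove that the approximation cannot be removed: if the number of polynomials is independent of $n$, the optimal degree of an exact choice is $d^{\Theta(n)}$. If that number may depend on $n$, a degree almost linear in $d$ is enough.
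\end{abstract}

\maketitle

\section{Introduction}

This paper studies how complicated a definable choice has to be, both when a small error is tolerated and when it is not. We first fix the terminology.

Consider a nonempty semialgebraic set
\begin{equation}\label{eq:rep}
S=\bigcup_{i=1}^a S_i\subset\R^n,\qquad S_i=\bigcap_{j=1}^{b_i}\{z\in\R^n\mid \sign(p_{ij}(z))=\sigma_{ij}\},
\end{equation}
with $\sigma_{ij}\in\{0,\pm1\}$, and put $b=\max_i b_i$. Following \cite{LRT}, we say that $S$ has \emph{diagram} $D(S)=(n,c,d)$ if it has such a representation with $ab\le c$ and $\deg p_{ij}\le d$. Let $1\le\ell\le n$, and let $\pi:\R^n\to\R^\ell$ be given by the last $\ell$ coordinates. We call a semialgebraic set $A$ an \emph{$\epsilon$--choice} for $S$ if
\[
\dim A\le\ell,\qquad A\subseteq\U_\epsilon(S),\qquad \distH(\pi(A),\pi(S))\le\epsilon,
\]
where $\U_\epsilon$ is the closed $\epsilon$--neighbourhood and $\distH$ is the Hausdorff distance. We call $A$ an \emph{exact choice} if $\dim A\le \ell$, $A\subseteq S$ and $\pi(A)=\pi(S)$.

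Approximate choices are a basic tool of quantitative Sard theory \cite{YC}. Motivated by applications in infinite dimension \cite{LRTSard}, Lerario, Rizzi and Tiberio \cite{LRT} proved that every compact $S$ has compact $\epsilon$--choices with diagram $(n,\kappa,\kappa d)$, where $\kappa$ depends only on $c$. Their proof loses a factor exponential in $c$ in each of the last two entries. To our knowledge this is the best dimension--free bound so far. Our first result removes both losses.

\begin{theoremintro}[Approximate choice, compact sets]\label{thm:A}
Let $S\subset\R^n$ be compact, with $D(S)=(n,c,d)$. For every $\epsilon>0$ there is an $\epsilon$--choice $A_\epsilon$ for $S$ such that:
\begin{enumerate}[(i)]
\item $D(A_\epsilon)=(n,2c,4d)$;
\item every fiber of $\pi|_{A_\epsilon}$ has at most $c(2d)^{n-\ell}$ points;
\item replacing the strict inequalities by weak ones in the representation from (i) gives a compact $\epsilon$--choice.
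\end{enumerate}
If $c$ is replaced by $(\ell+1)c$ in (i) and (ii), one can also require $\pi(S)\subseteq\pi(A_\epsilon)$.
\end{theoremintro}

The diagram in (i) is optimal up to absolute constants (Remark \ref{rem:opt}), and the finite fibers cannot be reduced to single points (Example \ref{ex:single}). The version for maps is Corollary \ref{cor:maps}.

The set in (iii) is a union of at most $a$ closed basic sets, each given by at most $b+1$ polynomials of degree at most $4d$. The format \eqref{eq:rep} has no weak inequalities, and splitting them into cases gives the diagram $(n,c2^{c+1},4d)$. The next theorem avoids this growth at the price of a larger degree, and it does not need $S$ to be closed.

\begin{theoremintro}[Approximate choice, bounded sets]\label{thm:B}
Let $k\ge1$ be an integer.
\begin{enumerate}[(i)]
\item Every bounded $S$ with $D(S)=(n,c,d)$ has, for every $\epsilon>0$, a compact $\epsilon$--choice with diagram
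\[
\big(n,\ 8c\,3^{\lceil c/k\rceil},\ 8kd\big).
\]
\item Let $d\ge2$, $c\ge96k$, $n=\lfloor c/(48k)\rfloor$ and $\ell=1$. There are a bounded $S$ with $D(S)=(n,c,d)$ and $\epsilon>0$ such that every $\epsilon$--choice with diagram $(n,c',kd)$ has
\[
c'\ge 2^{\lfloor c/(48k)\rfloor-2}.
\]
\end{enumerate}
\end{theoremintro}

Taking $k=c$, we see that the theorem of \cite{LRT} holds as stated there with $\kappa=24c$. Part (ii) shows that the exponent $c/k$ has the right order, and that Theorem \ref{thm:A} is false without closedness.

\subsection{Exact choices}
It is natural to ask whether a dimension--free bound survives at $\epsilon=0$. It does not, even if the inclusion $A\subseteq S$ is the only requirement that is made exact.

\begin{theoremintro}[Exact choice with few polynomials]\label{thm:C}
\leavevmode
\begin{enumerate}[(i)]
\item Let $\ell<n$. Every compact $S$ with $D(S)=(n,c,d)$ has a compact exact choice with diagram $(n,2c,2c(2d)^{n-\ell})$.
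\item Let $\ell,c'\ge1$, $d\ge8$ and $n\ge17\ell c'$. There are a compact $S$ with $D(S)=(n,4,d)$ and $\epsilon>0$ such that every $\epsilon$--choice $A\subseteq S$, closed or not, with $D(A)=(n,c',d')$ has
\[
d'\ge\frac1{4c'}\,\lfloor d/2\rfloor^{\lfloor n/(17\ell c')\rfloor}.
\]
\end{enumerate}
\end{theoremintro}

Thus, for fixed $\ell$, $c\ge4$ and $c'\ge2c$, the optimal degree of an exact choice is $d^{\Theta(n)}$. Upper bounds of the form $d^{O(n)}$ are the usual outcome of the critical point method \cite{BPR,BR}, so the substance of the theorem is (ii). The situation changes when the number of polynomials may depend on $n$.

\begin{theoremintro}[Exact choice of low degree]\label{thm:D}
For every $n,c$ there is $\kappa$ with the following property. Let $S$ be any semialgebraic set with $D(S)=(n,c,d)$, and let $\lambda\ge2$ be an integer. Then $S$ has an exact choice $A$ that has finite fibers, meets every connected component of every fiber of $\pi|_S$, and satisfies
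\[
D(A)=\big(n,\ \kappa(1+\log_\lambda d)^{n+1},\ 2(14\lambda n^3)^{n+1}cd\big).
\]
\end{theoremintro}

For $\lambda=2$ the degree is linear in $d$ and the formula has polylogarithmic size. Taking for $\lambda$ a small power of $d$ gives, for each $\eta>0$, the diagram $(n,\kappa',\kappa'd^{1+\eta})$ with $\kappa'=\kappa'(n,c,\eta)$. The set $A$ cannot be required to be closed, even for compact $S$ (Example \ref{ex:closed}). We do not know whether the logarithm can be removed.

\subsection{Methods and related work}
The construction in \cite{LRT} describes constrained critical points by Jacobian minors, one system for each set of active constraints. We move the constraints into a quadratic penalty, a classical device in optimization that goes back to Courant. Only unconstrained critical points remain, so minors and infinitesimals are not needed. Adding a sum of high powers to make the critical set finite is a standard step of the critical point method \cite[Ch.~12]{BPR}, and we shift strict inequalities as in \cite{LRT}. Minimization along fibers, with Lagrange multipliers as additional variables, also appears in \cite[App.~A.3]{DN}.

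Theorem \ref{thm:C}(ii) rests on a tree in which curves alternate with affine spaces. Theorem \ref{thm:D} compares Chardin's upper bound for Hilbert functions \cite{Ch} with a first--order variant of the lower bound of Chardin and Philippon \cite{CP}. Such bounds were used for polynomial partitioning by Basu and Sombra \cite{BS} and by Walsh \cite{Wa}.

\section{Preliminaries}

\subsection{Notation and classical bounds}
We put $m=n-\ell$, write points as $z=(x,y)\in\R^m\times\R^\ell$, and set $S_y=\{x\mid(x,y)\in S\}$. The number of connected components is denoted by $b_0$. If $Z\subseteq\R^n$ is defined by equations of degree at most $\Delta$, and $T\subseteq\R^n$ is described by the signs of $s$ polynomials of degree at most $\Delta$, then by \cite{Mi} and \cite{BPRsign}
\begin{equation}\label{eq:b0}
b_0(Z)\le\Delta(2\Delta-1)^{n-1},\qquad b_0(T)\le5^s(2\Delta)^n.
\end{equation}

The degree of an algebraic set $V\subseteq\C^n$ is the sum of the degrees of its irreducible components, and $\dim_zV$ is the largest dimension of a component through $z$. We use B\'ezout's inequality and the following related facts \cite{He}. A set defined by $s$ equations of degree at most $\Delta$ has degree at most $\Delta^{\min(s,n)}$. Passing to the closure of a linear image does not increase the degree. A proper algebraic subset of degree $\delta$ lies in a hypersurface of degree at most $\delta$.

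If $W\subseteq\C^n$ has pure dimension $k$, the space of restrictions to $W$ of polynomials of degree at most $\Delta$ has dimension
\begin{equation}\label{eq:chardin}
H_W(\Delta)\le\deg W\binom{\Delta+k}{k}.
\end{equation}
This is the theorem of \cite{Ch}, summed over the components of $W$.

\subsection{Critical sets and thickenings}

\begin{lemma}\label{lem:crit}
Let $F\in\R[x,y]$ have degree at most $\Delta$, where $\Delta\ge 1$. Let $\tau\ne0$ and $\Psi=F+\tau\sum_{j=1}^m x_j^{\Delta+1}$. The set $X=\{\nabla_x\Psi=0\}\subseteq\C^n$ has at most $\Delta^m$ points over each $y\in\C^\ell$, dimension at most $\ell$, and degree at most $\Delta^m$. Its real part is the zero set of a single polynomial of degree at most $2\Delta$.
\end{lemma}

\begin{proof}
For fixed $y$, the $j$th equation expresses $x_j^\Delta$ as a polynomial in $x$ of total degree less than $\Delta$. The quotient of $\C[x]$ by these equations is therefore spanned by the $\Delta^m$ monomials whose exponents are all less than $\Delta$. This bounds the fibers and the dimension. The degree is bounded by B\'ezout's inequality, and the real part is defined by $\|\nabla_x\Psi\|^2$.
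\end{proof}

For a piece $S_i$ in \eqref{eq:rep}, let $F_i$ be the sum of the $p_{ij}^2$ with $\sigma_{ij}=0$. An empty sum is zero.

\begin{lemma}\label{lem:thick}
Suppose that $S_i$ is bounded. Let $K\subseteq S_i$ be compact and let $\epsilon>0$. There are at most $b$ polynomials $f_j$, of degree at most $2d$, such that the open set $\Omega=\{f_j>0\ \forall j\}$ satisfies
\[
K\subseteq\Omega,\qquad \Omega\cap\{F_i=0\}\subseteq S_i,
\]
and such that $\{f_j\ge0\ \forall j\}$ is a compact subset of $\U_\epsilon(S_i)$.
\end{lemma}

\begin{proof}
Take the polynomials $\sigma_{ij}p_{ij}-\delta$ for $\sigma_{ij}\neq0$, with $\delta>0$ so small that they are positive on $K$. If $S_i$ involves no equation, these suffice. Otherwise choose $\rho$ with $\|z\|<\rho$ on $S_i$, and add the polynomial $\eta(\rho^2-\|z\|^2)-F_i$. As $\eta\downarrow0$, the compact sets $\{f_j\ge0\ \forall j\}$ decrease to a subset of $S_i$. Hence they lie in $\U_\epsilon(S_i)$ for small $\eta>0$.
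\end{proof}

\section{Approximate definable choices}

\subsection{The case of a compact set}
In this subsection $S$ is compact and $D(S)=(n,c,d)$. For $v\in\R^m$ put
\[
g_v(x)=\sum_{j=1}^m x_j^{2d+1}+\langle v,x\rangle.
\]
We call $(x,y)\in S$ a \emph{$v$--minimizer} if $x$ is the only minimum point of $g_v$ on $S_y$.

\begin{lemma}\label{lem:generic}
For each $y\in\pi(S)$ and almost every $v$, there is a $v$--minimizer over $y$.
\end{lemma}

\begin{proof}
Since $S_y$ is compact, $v\mapsto\min_{S_y}g_v$ is a finite concave function, so it is differentiable almost everywhere. Every minimum point of $g_v$ is a supergradient at $v$, and is therefore unique when $v$ is a point of differentiability.
\end{proof}

A minimizer lies in some piece $S_i$, all of whose inequalities are strict. So only the equations of that piece have to be penalized. This is why the degree will not depend on $c$.

\begin{proposition}\label{prop:penalty}
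Let $v\in\R^m$ and $\epsilon>0$. For $i=1,\dots,a$, let $K_i\subseteq S_i$ be a compact set of $v$--minimizers, possibly empty, and let $\Omega_i$ be given by Lemma \ref{lem:thick}. Put
\begin{equation}\label{eq:A}
A=\bigcup_{i=1}^a\{z\in\Omega_i\mid\nabla_x\Psi_i(z)=0\},\qquad \Psi_i=F_i+\tau g_v.
\end{equation}
For all small $\tau>0$, the set $\pi(A)$ is a neighbourhood of $\bigcup_i\pi(K_i)$.
\end{proposition}

\begin{proof}
If $m=0$ then $A=\bigcup_i\Omega_i$, so we assume $m\ge1$. Fix $i$ and choose $r>0$ with $\U_{2r}(K_i)\subseteq\Omega_i$. Consider the compact set of triples $(x,y,\xi)$ with $(x,y)\in K_i$ and $\xi\in\R^m$, $\|\xi\|=r$. On it we have
\[
\Psi_i(x+\xi,y)-\Psi_i(x,y)=F_i(x+\xi,y)+\tau\big(g_v(x+\xi)-g_v(x)\big).
\]
This is positive where $g_v(x+\xi)>g_v(x)$. On the remaining compact subset, the point $(x+\xi,y)$ lies in $\Omega_i\setminus S$, because $(x,y)$ is a $v$--minimizer. There $F_i(x+\xi,y)$ has a positive lower bound. Hence, for small $\tau$, the difference is positive for all triples.

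Fix such a $\tau$ and a point $(x,y)\in K_i$. For $y'$ near $y$, the function $\Psi_i(\cdot,y')$ is still smaller at $x$ than anywhere on the sphere of radius $r$ about $x$. It thus has a critical point inside this sphere, which gives a point of $A$ over $y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Lemma \ref{lem:crit} with $\Delta=2d$. Each of the $a$ pieces in \eqref{eq:A} is defined by at most $b$ strict inequalities of degree at most $2d$ and one equation of degree at most $4d$, and has fibers of cardinality at most $(2d)^m$. Since $a(b+1)\le2c$, the set $A$ satisfies (i) and (ii). By Lemmas \ref{lem:crit} and \ref{lem:thick}, relaxing the inequalities gives a compact subset of $\U_\epsilon(S)$ of dimension at most $\ell$. It remains to choose the $K_i$ so that $\pi(A)$ is large enough.

Let $Y$ be a finite $\epsilon$--dense subset of $\pi(S)$. By Lemma \ref{lem:generic}, there is $v$ with a $v$--minimizer over every point of $Y$. Let $K_i$ consist of those minimizers that lie in $S_i$. Then $Y\subseteq\pi(A)$, so both $A$ and its relaxation are $\epsilon$--choices.

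For the last assertion we prove the following claim by induction on $k\ge-1$. If $Y\subseteq\pi(S)$ is compact, semialgebraic and of dimension at most $k$, then some union of at most $k+1$ sets of the form \eqref{eq:A} projects onto a neighbourhood of $Y$. For $k=-1$ the set $Y$ is empty.

Let $k\ge0$. The pairs $(y,v)\in Y\times\R^m$ with no $v$--minimizer over $y$ form a semialgebraic set, which has dimension less than $k+m$ by Lemma \ref{lem:generic}. We can therefore fix $v$ such that the $v$--minimizer $z(y)$ exists for all $y\in Y$ outside a set of dimension less than $k$. Let $i(y)$ be the least index with $z(y)\in S_{i(y)}$. Both functions are semialgebraic. So there is a closed semialgebraic set $Y'\subseteq Y$, of dimension less than $k$, such that on $Y\setminus Y'$ the map $z(\cdot)$ is defined and continuous and $i(\cdot)$ is locally constant.

By induction, the projections of $k$ sets of the form \eqref{eq:A} cover an open set $O\supseteq Y'$. The sets
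\[
K_i=\{z(y)\mid y\in Y\setminus O,\ i(y)=i\}
\]
are compact, and Proposition \ref{prop:penalty} supplies one more set whose projection is a neighbourhood of $Y\setminus O$. This proves the claim. We conclude by taking $Y=\pi(S)$ and $k=\ell$.
\end{proof}

\begin{remark}[Optimality]\label{rem:opt}
Let $(n,c',d')$ be the diagram of an $\epsilon$--choice $A$, with $\epsilon$ small. The set $S=\{1,\dots,cd\}\subset\R$ has diagram $(1,c,d)$. For this set $A$ has at least $cd$ boundary points, and each is a root of a nonzero defining polynomial. Hence $c'd'\ge cd$.

Next, let $d\ge2$ and $\ell=1$, and let $S$ be the grid $\{1,\dots,\lfloor d/2\rfloor\}^n$, in linear coordinates for which $\pi|_S$ is injective. It has diagram $(n,1,d)$, and \eqref{eq:b0} gives $5^{c'}(2d')^n\ge\lfloor d/2\rfloor^n$. If $c'$ and $d'$ are independent of $n$, then $d'\ge\frac12\lfloor d/2\rfloor$.

So the degree must be at least of order $d$, and a degree of that order forces $c'$ to be at least of order $c$.
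\end{remark}

\begin{example}[One point per fiber]\label{ex:single}
Let $\ell=2$, $n=7$, $d\ge 2$, $e=\lfloor d/2\rfloor$ and $N=e^4$. For $\xi\in\{0,\dots,e-1\}^4$ put $\nu(\xi)=1+\sum_je^{j-1}\xi_j$. Let $S$ be the union of the $2N$ disjoint segments
\[
\{(0,\xi,\nu(\xi),t)\mid 0\le t\le N+1\},\qquad\{(1,\xi,t,\nu(\xi))\mid 0\le t\le N+1\}.
\]
Then $D(S)=(7,8,d)$, and $\pi(S)$ is a planar grid with $N^2$ crossings.

Let $A$ be an $\epsilon$--choice with $\epsilon<1/8$ and $\pi|_A$ injective. Call a segment \emph{broken} at a crossing $t=j$ if no path in the part of $A$ near that segment goes from $t\le j-\frac14$ to $t\ge j+\frac14$. At each crossing one of the two segments is broken, since otherwise two disjoint paths in $A$ would have intersecting projections. Also, $A$ has points near all half--integer points of all segments. Hence $b_0(A)\ge N^2=e^8$. By \eqref{eq:b0}, if the number of polynomials defining $A$ is bounded, their degree grows at least like $d^{8/7}$.
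\end{example}

\subsection{The case of a map}
The second main theorem of \cite{LRT} bounds the number of components of an $e$--dimensional slice by $\beta(c,d,\ell)^e$. We obtain the explicit base $8d$, which is independent of $c$.

\begin{corollary}\label{cor:maps}
Let $K\subset\R^n$ be compact, and let $\Phi:\R^n\to\R^\ell$ be continuous with $D(\mathrm{graph}(\Phi|_K))=(n+\ell,c,d)$. For every $\epsilon>0$ there is a compact semialgebraic set $C\subseteq\U_\epsilon(K)$ such that $\dim C\le\ell$, $\distH(\Phi(C),\Phi(K))\le\epsilon$, and
\[
b_0(E\cap C)\le5^{c+1}(8d)^{e+\ell}
\]
for every affine subspace $E\subseteq\R^n$ of dimension $e$.
\end{corollary}

\begin{proof}
Let $A$ be the compact $\epsilon'$--choice for the graph given by Theorem \ref{thm:A}(iii), with $\epsilon'<1$. Let $C$ be its projection to $\R^n$, so that $C\subseteq\U_{\epsilon'}(K)$. If $\omega$ is the modulus of continuity of $\Phi$ on $\U_1(K)$, then $\|\Phi(x)-y\|\le\epsilon'+\omega(\epsilon')$ for $(x,y)\in A$. Thus $\distH(\Phi(C),\Phi(K))\le2\epsilon'+\omega(\epsilon')$, which is at most $\epsilon$ for small $\epsilon'$.

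The set $E\cap C$ is the projection of $(E\times\R^\ell)\cap A$. Applying \eqref{eq:b0} to each piece of $A$ bounds its number of components by $a5^{b+1}(8d)^{e+\ell}$, and $a5^b\le5^c$.
\end{proof}

\subsection{The case of a bounded set}
When $S$ is not closed, minimizers need not exist, and we penalize the inequalities as well.

\begin{proof}[Proof of Theorem \ref{thm:B}(i)]
Fix a nonempty piece $S_i$ and a finite $\epsilon$--dense subset $K\subseteq S_i$. Let $f_j$ and $\Omega$ be given by Lemma \ref{lem:thick}. Divide the $f_j$ into $t\le\lceil b/k\rceil$ groups of at most $k$ elements. Let $Q_1,\dots,Q_t$ be the products over the groups, rescaled by positive constants so that $Q_\nu\ge1$ on $K$. Their degrees are at most $2kd$. Consider the $C^1$ function
\[
\Psi=\sum_{\nu=1}^t\max(1-Q_\nu,0)^2+\tau\sum_{j=1}^mx_j^{4kd+1},
\]
where $\tau>0$ is so small that the last term has absolute value less than $1/2$ on $\overline\Omega$. Then $\Psi<1/2$ on $K$. On $\partial\Omega$ some $Q_\nu$ vanishes, so $\Psi>1/2$ there. Therefore the set
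\[
A_i=\{z\in\Omega\mid\Psi(z)\le1/2,\ \nabla_x\Psi(z)=0\}
\]
is compact. It has a point over each $y\in\pi(K)$, namely a minimum point of $\Psi(\cdot,y)$ on $(\overline\Omega)_y$.

Split $A_i$ according to the signs of the $1-Q_\nu$ and of $\Psi-1/2$. On each of these $2\cdot3^t$ parts, $\Psi$ and its gradient agree with those of a polynomial as in Lemma \ref{lem:crit}, with $\Delta=4kd$. So each part has finite fibers, and is defined by at most $b+t+2\le4b$ sign conditions of degree at most $8kd$. The union of the $A_i$ has the required properties.
\end{proof}

For the lower bound we need to know that a curve of low degree visits few points of a grid. A \emph{small cube} is an open cube of side $1/2$, parallel to the axes, centred at a point of $\{1,\dots,N\}^n$.

\begin{lemma}\label{lem:grid}
Let $n\ge2$, let $F\ge0$ be a polynomial of degree at most $\Delta$, and let $O\subseteq\R^n$ be open and semialgebraic. If $T=O\cap\{F=0\}$ has dimension at most one, then it meets at most $(\Delta+nN)(2\Delta)^{n-1}$ small cubes.
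\end{lemma}

\begin{proof}
Choose auxiliary linear coordinates $(x,y)\in\R^{n-1}\times\R$ such that $y|_T$ has finite fibers. Each point of $T$ is then a strict local minimum of $F$ in the $x$ variables. Such a minimum gives a nearby critical point after a small perturbation. So, for small $\tau$, the real part of the set $X$ of Lemma \ref{lem:crit} meets every small cube that $T$ meets.

Separate the small cubes by $n(N-1)$ hyperplanes orthogonal to the original axes. Since $\dim X\le1$, we can choose these walls one at a time so that none contains a component of $X$ and no point of $X$ lies on two of them. Altogether they contain at most $nN\Delta^{n-1}$ points of $X$.

Form a graph whose vertices are the closed cells of this subdivision that meet $X\cap\R^n$, with one edge for each point of $X\cap\R^n$ on a wall. The graph has at most $b_0(X\cap\R^n)$ components. By \eqref{eq:b0}, it therefore has at most $\Delta(2\Delta-1)^{n-1}+nN\Delta^{n-1}$ vertices.
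\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii)]
Put $\Delta=2kd$ and $N=8\Delta$. Choose linear coordinates $u$ on $\R^n$ in which $\pi(u)=\sum_iN^{i-1}u_i$, so that $\pi$ is injective on $\{1,\dots,N\}^n$. For small $\theta>0$ let
\[
S=I^n,\qquad I=\bigcup_{j=1}^N(j-\theta,j+\theta).
\]
The complement of $I$ is a disjoint union of $N$ sets $\{\varphi\le0\}$ with $\varphi$ quadratic: the $N-1$ gaps, and the union of the two outer half--lines. By disjointness, a product of some of these $\varphi$ is positive exactly where all its factors are positive. Grouping them $\lfloor d/2\rfloor\ge d/3$ at a time, we describe $I$ by at most $48k$ strict inequalities of degree at most $d$. Hence $D(S)=(n,c,d)$.

If $\theta$ and $\epsilon$ are small, every $\epsilon$--choice meets all $N^n$ small cubes. If its diagram is $(n,c',kd)$, it is a union of at most $c'$ sets as in Lemma \ref{lem:grid}. Thus $N^n\le c'(n+1)N(N/4)^{n-1}$, and $c'\ge4^{n-1}/(n+1)\ge2^{n-2}$.
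\end{proof}

\section{Exact definable choices}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:C}(i)]
Put $\Delta=c(2d)^m$. By Lemma \ref{lem:crit}, the set $A_\epsilon$ built in \eqref{eq:A} lies in a complex algebraic set of dimension at most $\ell$ and degree at most $\Delta$. For every set $I$ of $\ell+1$ coordinates, some nonzero polynomial $R_{I,\epsilon}$ in these coordinates, of degree at most $\Delta$, therefore vanishes on $A_\epsilon$. Passing to the real or imaginary part and rescaling, we may assume that it is real and has norm one.

Along a suitable sequence $\epsilon\to0$, each $R_{I,\epsilon}$ converges to a polynomial $R_I\ne0$. Set
\[
A=S\cap\Big\{\sum_IR_I^2=0\Big\}.
\]
This set is compact and has the stated diagram. None of its projections to $\ell+1$ coordinates has interior points, so $\dim A\le\ell$. Given $y\in\pi(S)$, choose $z_\epsilon\in A_\epsilon$ along the sequence with $\pi(z_\epsilon)\to y$. Any limit point of the $z_\epsilon$ belongs to $A$ and lies over $y$.
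\end{proof}

\subsection{The exponential lower bound}
We build a tree in which curves alternate with affine spaces of dimension $\ell+1$. A choice has to follow the curves, but cannot contain an open subset of any of the spaces. Each alternation will use up one of its defining polynomials. Put
\[
e=\lfloor d/2\rfloor\ge4,\qquad s=\lfloor n/(17\ell c')\rfloor,\qquad M=e^s,\qquad r=\ell+1,\qquad L=c'+1.
\]

\begin{construction}[Switches]\label{con:switch}
Let $\alpha,\beta$ be variables, and let $\Lambda=\{\beta_0+\theta j\mid0\le j<M\}$ with $\theta\ne0$. Introduce new variables $w_1,\dots,w_s$ and the equations
\[
\prod_{j=0}^{e-1}(w_\nu-j\alpha)=0\quad(1\le\nu\le s),\qquad\alpha(\beta-\beta_0)=\theta\sum_{\nu=1}^se^{\nu-1}w_\nu.
\]
They are solvable exactly when the implication $\alpha\ne0\Rightarrow\beta\in\Lambda$ holds, and the solution is then unique. If $\alpha=0$, it is $w=0$. If $\beta\in\Lambda$, it is $\alpha$ times the vector of digits of $(\beta-\beta_0)/\theta$ in base $e$.
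\end{construction}

\begin{construction}[The tree]\label{con:tree}
Let $\delta_1,\dots,\delta_L\in(0,1)$ be parameters, to be fixed below. The real quartic
\[
\Gamma_i=\{(t,\sigma)\mid\sigma^2=t^2(\delta_i^2-(t-1)^2)\}
\]
consists of the origin and an oval over $[1-\delta_i,1+\delta_i]$. Its equation is irreducible over $\C$, because the right--hand side is not a square. Cut $(1-\delta_i,1+\delta_i)$ into $M$ equal open subintervals, and let $\Lambda_i$ be the set of their midpoints. Note that $0\notin\Lambda_i$.

Take $L$ blocks of variables $(t_i,\sigma_i,u_i)\in\R\times\R\times\R^r$. Require $(t_i,\sigma_i)\in\Gamma_i$, and use Construction \ref{con:switch} to impose, for $1\le j\le r$,
\[
u_{ij}\ne0\Rightarrow t_i\in\Lambda_i\quad(i\le L),\qquad t_{i+1}\ne0\Rightarrow u_{ij}\in\{1,\dots,M\}\quad(i<L).
\]
Define finite sets of \emph{histories} by letting $H_1$ consist of the empty tuple and
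\[
H_{i+1}=\{(h,t,\sigma,u)\mid h\in H_i,\ (t,\sigma)\in\Gamma_i,\ t\in\Lambda_i,\ u\in\{1,\dots,M\}^r\}.
\]
In any solution, a block with $t_i=0$ vanishes entirely. If $t_i\ne0$, the preceding blocks form an element of $H_i$.

We now define the projection. Let $Y_0=0$ and $Y_i=Y_{i-1}+t_i\mu_i$, where $\mu_i$ is an affine function of the first $i-1$ blocks. For $h\in H_i$ set
\[
I_h=\{Y_{i-1}(h)+t\mu_i(h)\mid|t-1|\le\delta_i\}.
\]
We choose $\mu_1,\delta_1,\mu_2,\delta_2,\dots$, in this order, so that all the intervals $I_h$ are nondegenerate, pairwise disjoint and do not contain $0$. To do so, take $\mu_i$ positive and injective on $H_i$. Multiply it by a large constant, so that the centres of the new intervals are distinct, positive and to the right of all earlier intervals. Then take $\delta_i$ small.

Add the equations $y_1=Y_L$ and $y_2=\dots=y_\ell=0$. We have used at most
\[
\ell+L(r+2+2rs)\le17\ell c's\le n
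\]
variables, and we set the remaining ones to zero. All the equations have degree at most $e$. Their real solution set $\Sigma\subset\R^n$ is therefore the zero set of one polynomial of degree at most $d$.

For $h\in H_i$, let $P_h\subset\Sigma$ consist of the points whose first $i-1$ blocks equal $h$, for which $u_i=0$, and whose later blocks vanish. By Construction \ref{con:switch}, $P_h$ is the image of $\Gamma_i$ under an affine embedding of the $(t_i,\sigma_i)$--plane. Finally, let $S$ be the intersection of $\Sigma$ with a closed ball that contains all the $P_h$ in its interior. Then $S$ is compact and $D(S)=(n,4,d)$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{thm:C}(ii)]
Let $S$ be as in Construction \ref{con:tree}. Suppose that a point of $S$ has $y_1=Y_{i-1}(h)+t\mu_i(h)$, with $h\in H_i$, $|t-1|<\delta_i$ and $t\notin\Lambda_i$. The intervals are disjoint, so the last nonzero block of this point is the $i$th, its history is $h$, and $t_i=t$. Then $u_i=0$, and the point lies on $P_h$. Consequently, for small $\epsilon$, every $\epsilon$--choice $A\subseteq S$ has the following property:
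\begin{itemize}
\item[$(*)$] for all $i$, all $h\in H_i$ and each of the $M$ subintervals $J$, the set $A$ contains a point of $P_h$ with $t_i\in J$.
\end{itemize}

Assume that $D(A)=(n,c',d')$ with $4c'd'<M$. Let $\G$ be the set of at most $c'$ polynomials in the representation of $A$. For $T\subseteq\R^n$, let $\G(T)$ consist of those that vanish identically on $T$. Fix $i$ and $h\in H_i$.

\emph{From a curve to a space.} By irreducibility and B\'ezout's theorem, each element of $\G\setminus\G(P_h)$ has at most $4d'$ zeros on $P_h$. So there is a subinterval $J$ such that none of them vanishes on $P_h\cap\{t_i\in J\}$. This set consists of two arcs, and the signs of all elements of $\G$ are constant on each arc. By $(*)$, one of the arcs is contained in $A$. Let $p$ be its point with $t_i\in\Lambda_i$. Then $p\in A$ and $\G(\{p\})=\G(P_h)$.

Starting from $p$, let $u_i$ range over $\R^r$, with all other block variables fixed. By Construction \ref{con:switch}, the resulting points of $\Sigma$ form an affine space $\Pi\ni p$, affinely parametrized by $u_i$. We have $\G(\Pi)\subseteq\G(\{p\})$. If equality held, all signs would be constant near $p$ in $\Pi$, and we would get $\dim A\ge r>\ell$. Hence $\G(\Pi)\subsetneq\G(P_h)$.

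\emph{From a space to a curve.} Suppose $i<L$. The product of the elements of $\G\setminus\G(\Pi)$ restricts on $\Pi$ to a nonzero polynomial in $u_i$ of degree less than $M$. So it does not vanish at some $p'\in\Pi$ with $u_i\in\{1,\dots,M\}^r$. The first $i$ blocks of $p'$ form a history $h'\in H_{i+1}$, and $p'$ is the point of $P_{h'}$ with $t_{i+1}=0$. Therefore
\[
\G(P_{h'})\subseteq\G(\{p'\})=\G(\Pi)\subsetneq\G(P_h).
\]

Starting from the empty history, we obtain a chain of subsets of $\G$ with $L=c'+1$ strict inclusions. This contradicts $\#\G\le c'$. Hence $4c'd'\ge M$.
\end{proof}

\subsection{Exact choices of low degree}
Fix an integer $\lambda\ge2$. The main point in the proof of Theorem \ref{thm:D} is to find equations of low degree, with independent differentials, for most components of an algebraic set at once. We start with a standard interpolation statement (compare \cite{CP}).

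\begin{lemma}\label{lem:interp}
Let $r\ge 1$, and let $P\subset\C^r$ be a set of isolated common zeros of polynomials of degree at most $\Delta$. Arbitrary values and first derivatives at the points of $P$ are attained by a polynomial of degree at most $2r\Delta$.
\end{lemma}

\begin{proof}
The points of $P$ are also isolated zeros of $r$ generic linear combinations $f_1,\dots,f_r$ of the given polynomials. Write
\[
f_i(u)-f_i(u')=\sum_ja_{ij}(u,u')(u_j-u'_j),\qquad\deg a_{ij}\le\Delta-1,
\]
and let $B=\det(a_{ij})$. Fix $p\in P$ and put $\mathcal A=\C[[u'-p]]/(f_1,\dots,f_r)$. By the classical description of the socle of a zero--dimensional complete intersection \cite[\S2.3]{BH}, $B(p,\cdot)$ generates the socle of $\mathcal A$. In particular it is nonzero in $\mathcal A$.

For $q\in P\setminus\{p\}$, Cramer's rule gives $(q_j-u_j')B(q,u')=0$ in $\mathcal A$ for all $j$. One of the $q_j-u'_j$ is a unit, so $B(q,\cdot)=0$ in $\mathcal A$. Applying a suitable linear functional on $\mathcal A$ to $B(u,\cdot)$, we get a polynomial $\chi_p(u)$ of degree at most $r(\Delta-1)$ that equals $1$ at $p$ and $0$ on $P\setminus\{p\}$. The sums $\sum_p\chi_p^2\,l_p$, with $l_p$ affine, attain all prescribed data.
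\end{proof}

\begin{lemma}\label{lem:most}
Let $V\subseteq\C^n$ be defined by polynomials of degree at most $\Delta$, and let $W$ be a union of $k$--dimensional irreducible components of $V$. Let $\mathcal I$ be the space of polynomials of degree at most $\Delta'=3\lambda n^2\Delta$ that vanish on $W$. Let $W'$ be the union of the components of $W$ on which the differentials of the elements of $\mathcal I$ have rank less than $n-k$ everywhere. Then $\deg W'\le\deg W/\lambda$.
\end{lemma}

\begin{proof}
We may assume that $W\neq\emptyset$ and $r=n-k\ge1$. Put $\delta=\deg W$, $\delta'=\deg W'$ and $N=2n\Delta$. Take generic linear coordinates $(u,v)\in\C^r\times\C^k$ and a generic $v_0$. The slice $\{v=v_0\}$ meets $W$ transversally in a set $P$ of $\delta$ smooth points of $V$, and $P'=P\cap W'$ has $\delta'$ elements. Near $p\in P$, the set $W$ is the image of a holomorphic map $\gamma_p(v)=(\phi_p(v),v)$, along which the rank of the differentials of $\mathcal I$ is constant.

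These differentials annihilate the tangent spaces of $W$, so their restrictions to the $u$ directions have the same rank. For $p\in P'$ there is therefore a nowhere zero holomorphic germ $\xi_p(v)\in\C^r$ with $\partial_uf(\gamma_p(v))\,\xi_p(v)=0$ for all $f\in\mathcal I$.

On polynomials of degree at most $\Delta'$ consider the linear map
\[
\Theta(f)=\Big((f\circ\gamma_p)_{p\in P},\ \big((\partial_uf\circ\gamma_p)\,\xi_p\big)_{p\in P'}\Big),
\]
whose values are $(\delta+\delta')$--tuples of germs at $v_0$. It vanishes on $\mathcal I$, so its rank is at most $H_W(\Delta')$.

By Lemma \ref{lem:interp}, there are $\delta+\delta'$ polynomials $e_i(u)$, of degree at most $N$, such that the vectors $\Theta(e_i)(v_0)$ form a basis. The tuples $\Theta(v^\alpha e_i)=v^\alpha\Theta(e_i)$, with $|\alpha|\le\Delta'-N$, are then linearly independent. With \eqref{eq:chardin} this gives
\[
1+\frac{\delta'}\delta\le\binom{\Delta'+k}k\Big/\binom{\Delta'-N+k}k\le\Big(1-\frac N{\Delta'}\Big)^{-k}\le\Big(1-\frac{kN}{\Delta'}\Big)^{-1}\le1+\frac1\lambda,
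\]
because $kN/\Delta'\le2/(3\lambda)\le1/(\lambda+1)$.
\end{proof}

Call a \emph{sheet} a set $\{z\in\R^n\mid h(z)=0,\ E(z)\ne0\}$ on which $\pi$ has finite fibers, where $h$ is a tuple of real polynomials and $E$ is a real polynomial.

\begin{proposition}\label{prop:step}
Let $V\subseteq\C^n$ be defined by real polynomials of degree at most $\Delta$, let $q$ be a real polynomial of degree at most $\Delta$, and let $0\le k\le n$. Put $R=1+\lfloor n\log_\lambda\Delta\rfloor$. There are at most $R$ sheets and at most $(n+2)R$ algebraic subsets $V'\subseteq V$, all given by real polynomials of degree at most $14\lambda n^3\Delta$, with the following property.

If $z\in V\cap\R^n$, $q(z)\ne0$ and $\dim_zV=k$, then the connected component of $z$ in
\[
V\cap\R^n\cap\{q\ne0\}\cap\pi^{-1}(\pi(z))
\]
contains a point $z'$ that either lies in one of the sheets, or lies in some $V'$ with $\dim_{z'}V'<k$.
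\end{proposition}

\begin{proof}
\emph{Step 1: smooth points.} Let $W_1$ be the union of the $k$--dimensional components of $V$, and let $W_{j+1}=W_j'$ as in Lemma \ref{lem:most}. Since $\deg W_1\le\Delta^n$, we have $W_{R+1}=\emptyset$. Each $W_j$ is invariant under conjugation, so its space $\mathcal I$ has a real basis.

Let $h^j$ be a generic $(n-k)$--tuple of real elements of this space. Let $J_j$ be a generic real combination of the $(n-k)\times(n-k)$ minors of its Jacobian matrix. Minors of size zero equal $1$. Then $J_j$ vanishes on $W_{j+1}$, and does not vanish identically on any other component of $W_j$. The first subsets in our list are
\[
V_j=V\cap\{J_1=\dots=J_j=0\},\qquad1\le j\le R.
\]

Given $z$, let $j$ be the largest index with $z\in W_j$. Then $J_1,\dots,J_{j-1}$ vanish at $z$, and no $k$--dimensional component of $V$ through $z$ is contained in $V_j$. If $J_j(z)=0$, we can take $z'=z$ and $V'=V_j$. It remains to treat, for each $j$, the points $z\in W_j$ with $J_j(z)\ne0$. We fix $j$ and write $h=h^j$ and $J=J_j$.

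\emph{Step 2: the remaining sets.} For $0\le\rho\le m$, let $\mathcal W_\rho$ be the family of components of $W_j$ on which $qJ\not\equiv0$ and on which the maximal rank of $\partial_xh$ is $\rho$. Suppose that this family is nonempty. Choose a real combination $E$ of the $\rho\times\rho$ minors of $\partial_xh$ that vanishes identically on no member of $\mathcal W_\rho$, and put $Q=qJE$.

If $\rho=m$, the real set $\{h=0,\ E\ne0\}$ has discrete fibers, which are finite because they are semialgebraic. We take this set as a sheet and put $G=1$.

If $\rho<m$, append to $\partial_xh$ the row
\[
\omega=\partial_xQ-2Q\,(x-x_0)^{\mathsf T},\qquad x_0\in\R^m.
\]
On each member of $\mathcal W_\rho$ pick a point with $Q\ne0$. For $x_0$ outside finitely many proper affine subspaces, the enlarged matrix has rank $\rho+1$ at all these points. Fix such an $x_0$. Let $G$ be a real combination of the $(\rho+1)\times(\rho+1)$ minors of the enlarged matrix that vanishes identically on no member of $\mathcal W_\rho$.

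In both cases we add $V'=V\cap\{h=0,\ EG=0\}$ to the list. The numbers of sheets and subsets are as stated, and all degrees are at most $4n\Delta'+\Delta+1\le14\lambda n^3\Delta$.

\emph{Step 3: moving along the fiber.} Let $z\in W_j$ be real with $q(z)J(z)\ne0$. Let $W$ be a component of $W_j$ through $z$, and let $\rho$ be such that $W\in\mathcal W_\rho$. The set $\{h=0,\ J\ne0\}$ is a complex manifold of dimension $k$, and $W\cap\{J\ne0\}$ is open and closed in it. Thus every point $z'\in W$ with $J(z')\ne0$ and $E(z')G(z')=0$ lies in $V'$ and has $\dim_{z'}V'<k$. If $E(z)=0$, we take $z'=z$. If $E(z)\ne0$ and $\rho=m$, then $z$ lies in a sheet.

In the remaining case, let $C$ be the connected component of $z$ in the real set $\{h=0,\ Q\ne0\}\cap\pi^{-1}(\pi(z))$. Then $C\subseteq W\cap\{q\ne0\}$. On the real manifold $W\cap\R^n\cap\{Q\ne0\}$, the differential of $\pi$ has kernel $\ker\partial_xh$, of constant dimension $m-\rho$. By the constant rank theorem, $C$ is a manifold with these tangent spaces.

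The function $|Q|\exp(-\|x-x_0\|^2)$ is positive on $C$, vanishes on $\overline C\setminus C$, and tends to zero at infinity in the fiber. So it attains its maximum on $C$ at some point $z'$. At $z'$ the row $\omega$ annihilates $\ker\partial_xh$, and the enlarged matrix has rank $\rho$. Hence $G(z')=0$, and $z'$ is the required point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Fix a piece $S_i$. Let $V$ be the complex zero set of its equations, and let $q$ be the product of the polynomials in its inequalities. Apply Proposition \ref{prop:step} to $V$ for all $k=0,\dots,n$, with $\Delta=cd$. Apply it again, with the same $q$, to all the subsets obtained, and continue for $n+1$ generations.

All degrees stay at most $(14\lambda n^3)^{n+1}cd$. Hence $R\le\kappa_1(1+\log_\lambda d)$ at every step, and we obtain at most $\kappa_2(1+\log_\lambda d)^{n+1}$ sheets. Here $\kappa_1$ and $\kappa_2$ depend only on $n$ and $c$.

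Start from any $z\in S_i$ and follow the points $z'$ given by the proposition. They stay in the connected component of $z$ in $S_i\cap\pi^{-1}(\pi(z))$, since $q$ does not vanish along the way. The local dimension decreases at each step until a sheet is reached, so a sheet is reached within $n+1$ steps.

Let $A$ be the union, over all $i$, of the intersections of $S_i$ with its sheets. It has finite fibers and meets every connected component of every fiber of $\pi|_S$. Writing each sheet as $\{\|h\|^2=0,\ E^2>0\}$ gives the stated diagram.
\end{proof}

\begin{example}[Closed exact choices]\label{ex:closed}
Let $\ell=2$, $n=2s+5$, $e=\lfloor d/2\rfloor\ge2$ and $M=e^s$. Use coordinates $(p,w,y)\in\R^3\times\R^{2s}\times\R^2$. Let $S$ be the union of the ball $B=\{\|p\|\le2,\ w=0,\ y=0\}$ and the surface
\[
p=(t,t^M,t^{M^2}),\qquad w_j=\theta t^{e^j},\qquad y=(\theta,\theta t),\qquad|t|\le1,\quad0<\theta\le1.
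\]
With $w_0=y_2$, the surface is given by the bounds on $p_1$ and $y_1$ together with the equations
\[
y_2=p_1y_1,\qquad y_1^{e-1}w_j=w_{j-1}^e,\qquad y_1p_2=w_s,\qquad y_1p_3=w_{2s}.
\]
So $S$ is compact and has diagram $(n,c,d)$ for an absolute constant $c$.

Each point of the surface is alone in its fiber. A closed exact choice $A$ therefore contains the surface, and hence the curve $(t,t^M,t^{M^2})$ in $B$. A nonzero polynomial in $p$ of degree less than $M$ has finitely many zeros on this curve. If $A$ were defined by polynomials of degree less than $M$, their signs would be constant in $B$ near some point of the curve, giving $\dim A\ge3$. Thus every representation of $A$, of any size, involves a polynomial of degree at least $\lfloor d/2\rfloor^{(n-5)/2}$.
\end{example}

\begin{thebibliography}{BPR06}

\bibitem[BH98]{BH}
W.~Bruns and J.~Herzog. \emph{Cohen--Macaulay rings}. Revised edition, Cambridge University Press, 1998.

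\bibitem[BPR05]{BPRsign}
S.~Basu, R.~Pollack, and M.-F.~Roy. On the Betti numbers of sign conditions. \emph{Proc. Amer. Math. Soc.}, 133:965--974, 2005.

\bibitem[BPR06]{BPR}
S.~Basu, R.~Pollack, and M.-F.~Roy. \emph{Algorithms in real algebraic geometry}. Second edition, Springer, 2006.

\bibitem[BR]{BR}
S.~Basu and M.-F.~Roy. Quantitative curve selection lemma. arXiv:1803.00505.

\bibitem[BS]{BS}
S.~Basu and M.~Sombra. Polynomial partitioning on varieties of codimension two and point-hypersurface incidences in four dimensions. arXiv:1406.2144.

\bibitem[Cha89]{Ch}
M.~Chardin. Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique. \emph{Bull. Soc. Math. France}, 117:305--318, 1989.

\bibitem[CP99]{CP}
M.~Chardin and P.~Philippon. R\'egularit\'e et interpolation. \emph{J. Algebraic Geom.}, 8:471--481, 1999.

\bibitem[Hei83]{He}
J.~Heintz. Definability and fast quantifier elimination in algebraically closed fields. \emph{Theoret. Comput. Sci.}, 24:239--277, 1983.

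\bibitem[LRT24]{LRTSard}
A.~Lerario, L.~Rizzi, and D.~Tiberio. Sard properties for polynomial maps in infinite dimension. arXiv:2407.02296, 2024.

\bibitem[LRT25]{LRT}
A.~Lerario, L.~Rizzi, and D.~Tiberio. Quantitative approximate definable choices. \emph{Math. Ann.}, 2025. doi:10.1007/s00208-025-03128-3, arXiv:2409.14869.

\bibitem[Mil64]{Mi}
J.~Milnor. On the Betti numbers of real varieties. \emph{Proc. Amer. Math. Soc.}, 15:275--280, 1964.

\bibitem[Pre26]{DN}
\emph{The Downarowicz--Newhouse bound for symbolic extension entropy}. Preprint, arXiv:2612.32212, 2026.

\bibitem[Wal]{Wa}
M.~N.~Walsh. The polynomial method over varieties. arXiv:1811.07865.

\bibitem[YC04]{YC}
Y.~Yomdin and G.~Comte. \emph{Tame geometry with application in smooth analysis}. Lecture Notes in Mathematics 1834, Springer, 2004.

\end{thebibliography}
\end{document}
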